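\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[pdfborder={0 0 0}]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bol}[1]{\mathbf{#1}}
\newcommand{\CC}{\mathcal{C}}

\title{Sparse traces and recurrent strips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Salo proved that an almost minimal two-dimensional subshift whose rows have finite support is generated by a finite point, a highway or a cluster fractal. We give a short proof. By the Baire category theorem, the subshift has a point in which entire horizontal strips, and not only finite patterns, recur near every nonzero cell. The rest is elementary combinatorics in this one point, and the highway, when there is one, is its support read row by row.
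\end{abstract}

\section{Introduction}

The trace of a two-dimensional subshift is the set of rows of its configurations. It is called sparse if each row has finitely many nonzero symbols. This condition is surprisingly restrictive. By a result of Pavlov and Schraudner \cite{PaSc15}, no nontrivial two-dimensional subshift of finite type satisfies it, although the analogous statement fails in three dimensions \cite{SaTo25}. Related phenomena occur for cellular automata, for instance in the theorem of Guillon and Richard \cite{GuRi10} that asymptotic nilpotency implies nilpotency on one-dimensional transitive subshifts of finite type.

Salo \cite{Sa20} derived these two theorems, and several others, from a single classification of the almost minimal subshifts with sparse trace. The purpose of this paper is to give a simpler proof of that classification. We use no result of \cite{Sa20}, and the only tools needed for the classification are compactness and the Baire category theorem.

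\subsection{The main theorem}

Informally, a \emph{highway} is a configuration supported on one path that climbs steadily and whose moves and symbols are uniformly recurrent. A \emph{cluster fractal} is made of finite islands, which group into larger finite islands at every scale. Precise definitions are in Section~\ref{sec:Definitions}. The following is \cite[Theorems~1.2 and~5.4]{Sa20},\footnote{Statement numbers from \cite{Sa20} refer to its arXiv version.} proved here as Theorem~\ref{thm:MainProof}.

\begin{theorem}[Salo]
\label{thm:Main}
An almost minimal $\Z^2$-subshift with sparse trace is the orbit closure of a finite point, of a highway, or of a cluster fractal, and these three cases are mutually exclusive.
\end{theorem}

The difficulty is to produce a highway when the support has arbitrarily large connected components. The proof in \cite{Sa20}, which is the only earlier one we know of, has four stages. It classifies minimal dynamical systems of paths. It applies this to a cover of the subshift in which paths are marked, to obtain an ascending path. It bounds the width by a limiting argument on maximal tuples of configurations carrying parallel paths. Finally, it passes to another limit to get a uniformly recurrent parametrization.

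We replace all four stages by one observation. There are only countably many ways to fill a horizontal strip, so in a generic point each central strip is determined by a finite window. Copies of the \emph{whole} strip therefore occur near every nonzero cell. Such a copy is a bottleneck: it has finitely many nonzero cells, and a path passing through its rows must use one of them. Hence a path that crosses the rows around a nonzero cell comes close to that cell. This bounds the width of the support, and listing the support row by row gives the highway.

Some ingredients are taken from \cite{Sa20}: the division into cases by the sizes of components, the construction of the cluster fractal, and the idea of bounding the number of nonzero cells on a row by means of a word that can occur at most once on each row \cite[Lemmas~3.9 and~3.10]{Sa20}. Our Lemma~\ref{lem:Strips} can be seen as providing such markers for strips of all heights at once, by a standard category argument. The simplification comes from using them as bottlenecks, in Section~\ref{sec:Paths}.

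\subsection{Corollaries}

Most applications in \cite{Sa20} begin by extracting an almost minimal trace sparse subsystem from a more general subshift. In Section~\ref{sec:Corollaries} we reprove the general statement of this kind \cite[Theorem~1.3]{Sa20}, treating its two hypotheses together. We also note that our proof of Theorem~\ref{thm:Main} works in $\Z^d$, with hyperplanes in place of rows.

\section{Definitions}
\label{sec:Definitions}

The notions below are those of \cite{Sa20}. Let $\Sigma$ be a finite alphabet containing $0$. Elements of $\Sigma^{\Z^2}$ are called \emph{points} or \emph{configurations}, and $\Z^2$ acts on them by $\sigma^{\bol v}(x)_{\bol u} = x_{\bol u + \bol v}$. A \emph{subshift} is a closed invariant set of points. A \emph{pattern} is a map from a subset of $\Z^2$ to $\Sigma$. The \emph{support} $S(P)$ of a pattern or point $P$ is the set of cells where it is nonzero, and a point is \emph{finite} if its support is.

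A subshift is \emph{trace sparse} if every row of every point has finite support. No uniform bound is assumed. A subshift $X$ is \emph{almost minimal} if it has exactly three closed invariant subsets: the empty set, a singleton, and $X$. If $X$ is also trace sparse, the singleton must be the zero point. Then $X$ has nonzero points, and each of them has dense orbit.

Distances in $\Z^2$ are measured in the maximum norm, and $B_r(A)$ is the set of cells within distance $r$ of a cell or set $A$. The \emph{height} of a cell $\bol u = (u_1,u_2)$ is $u_2$. We put
\[ H_h = \{\bol u \in \Z^2 \;|\; -h \leq u_2 \leq h\}, \]
and call the sets $\bol v + H_h$ \emph{strips}. For $r \geq 1$, an \emph{$r$-path} is a sequence of cells in which consecutive terms are at distance at most $r$. This gives the notions of an \emph{$r$-connected} set and of the \emph{$r$-components} of a set.

\begin{definition}
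\label{def:Highway}
A point $x$ is a \emph{highway} if, for some $r$, its support is the range of an $r$-path $p : \Z \to \Z^2$ such that
\begin{itemize}
\item $p$ is \emph{ascending}: for some $m \geq 1$, $p(i+m)$ is higher than $p(i)$ for all $i$, and
\item the sequence $\big(p(i+1) - p(i),\, x_{p(i)}\big)_{i \in \Z}$ is \emph{uniformly recurrent}: each of its finite subwords occurs in it with bounded gaps.
\end{itemize}
\end{definition}

An \emph{$r$-cluster} is a pattern with nonempty $r$-connected support $A$ and domain $B_r(A)$. The \emph{$r$-clusters of a point} $x$ are the patterns $x|_{B_r(A)}$, where $A$ is an $r$-component of $S(x)$. If some patterns are zero wherever two of their domains overlap, their union is called their \emph{zero-gluing}. For $r$-clusters, this condition says exactly that the supports are pairwise at distance greater than $r$.

\begin{definition}
\label{def:Fractal}
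A nonzero point $x$ is a \emph{cluster fractal} if there are integers $r_1 < r_2 < \cdots$ and finite sets $\CC_i$ of finite $r_i$-clusters such that
\begin{enumerate}
\item[(F1)] every member of $\CC_{i+1}$ is a zero-gluing of translates of members of $\CC_i$, padded with zeroes;
\item[(F2)] every member of $\CC_{i+1}$ contains a translate of each member of $\CC_i$;
\item[(F3)] every member of $\CC_{i+1}$ contains two translates of members of $\CC_i$ whose supports are disjoint;
\item[(F4)] $x$ is the limit of a sequence whose $j$th term is a translate of a member of $\CC_j$, extended by zeroes to $\Z^2$.
\end{enumerate}
\end{definition}

For a point $x$, let $N_r(x) \leq \infty$ be the supremum of the sizes of the finite $r$-connected subsets of $S(x)$. Equivalently, it is the supremum of the sizes of the $r$-components.

\section{Almost minimality and traces}
\label{sec:Strips}

In this section and the next, $X$ is an almost minimal trace sparse subshift. For $x \in X$ and $h \geq 0$, let
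\[ V_h(x) = \{\bol v \in \Z^2 \;|\; \sigma^{\bol v}(x) \mbox{ and } x \mbox{ agree on } H_h\} \]
be the set of positions where the strip $x|_{H_h}$ is repeated in full. The next lemma is the only place in the proof of the main theorem where we need the dynamics of $X$ to construct anything.

\begin{lemma}
\label{lem:Strips}
There are a point $x \in X$ with $x_{\bol 0} \neq 0$ and integers $c_0, c_1, \ldots \geq 0$ such that, for all $h$, every cell of $S(x)$ is within distance $c_h$ of $V_h(x)$.
\end{lemma}

\begin{proof}
The set $K = \{y \in X \;|\; y_{\bol 0} \neq 0\}$ is nonempty, compact and open in $X$. For each $h$, partition $K$ into closed classes according to the pattern $y|_{H_h}$. These patterns have finite support, so there are countably many classes. The boundary of a closed set is nowhere dense, so by the Baire category theorem some $x \in K$ is on the boundary of no class, for any $h$. Thus, for each $h$, the point $x$ has an open neighborhood $U_h$ in $X$ all of whose points agree with $x$ on $H_h$.

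Every point of $K$ has dense orbit, so the open sets $\sigma^{-\bol w}(U_h)$, $\bol w \in \Z^2$, cover $K$. By compactness, those with $\bol w \in B_{c_h}(\bol 0)$ suffice, for some $c_h$. If $\bol u \in S(x)$, then $\sigma^{\bol u}(x) \in K$, so $\sigma^{\bol u + \bol w}(x) \in U_h$ for one of these $\bol w$. Hence $\bol u + \bol w \in V_h(x)$.
\end{proof}

Fix such a point $x$, and write $S = S(x)$ and $V_h = V_h(x)$. Since $x_{\bol 0} \neq 0$, we have $V_h \subset S$.

\begin{lemma}
\label{lem:Uniform}
Every row contains at most $k = (2c_0+1)^2$ cells of $S$.
\end{lemma}

\begin{proof}
Let $\bol a$ be the leftmost cell of $S$ on row $0$. If $\bol v \in V_0$, then $\bol v + \bol a$ is the leftmost cell of $S$ on the row of $\bol v$. So $V_0$ has at most one cell on each row. The cells of $S$ on a given row are therefore covered by at most $2c_0+1$ balls $B_{c_0}(\bol v)$ with $\bol v \in V_0$, and each ball has at most $2c_0+1$ cells on that row.
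\end{proof}

\section{Paths}
\label{sec:Paths}

In this section we suppose that $N_r(x) = \infty$ for some fixed $r$, and prove that $x$ is a highway.

A \emph{crossing} of a strip is a finite $r$-path in $S$, without repeated cells, that starts below the strip, ends above it, and otherwise stays inside it. We use three immediate facts.
\begin{enumerate}
\item[(a)] An $r$-connected subset of $S$ with cells both below and above a strip contains a crossing of it. Indeed, take a shortest $r$-path in the subset from below the strip to above it.
\item[(b)] A crossing of $\bol v + H_h$ is contained in $\bol v + H_{h+r}$.
\item[(c)] A crossing of a strip meets every block of $r$ consecutive rows of that strip.
\end{enumerate}

\begin{lemma}
\label{lem:Crossing}
Every strip has a crossing.
\end{lemma}

\begin{proof}
Every strip lies in some $H_h$, so by (a) it is enough to cross $H_h$. Let $c = c_{h+r}$. By Lemma~\ref{lem:Uniform}, there are $r$-components of $S$ meeting arbitrarily many rows. Choose a component, and a cell $\bol u$ in it, such that the component extends more than $c + h$ rows both below and above $\bol u$. Take $\bol v \in V_{h+r}$ within distance $c$ of $\bol u$. By (a), the component contains a crossing of $\bol v + H_h$, and by (b) this crossing lies in $\bol v + H_{h+r}$. Since $\bol v \in V_{h+r}$, its translate by $-\bol v$ lies in $S$, and is a crossing of $H_h$.
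\end{proof}

\begin{lemma}
\label{lem:Width}
There is $R$ such that any two cells of $S$ whose heights differ by at most $r$ are at distance at most $R$.
\end{lemma}

\begin{proof}
Let $c = c_r$, and choose $n$ with $S \cap H_r \subset B_n(\bol 0)$. Then
\begin{equation}
\label{eq:Bottleneck}
S \cap (\bol v + H_r) \subset B_n(\bol v) \quad \mbox{for all } \bol v \in V_r.
\end{equation}
Let $\bol u \in S$, and let $\gamma$ be a crossing of $\bol u + H_{c+2r}$. By (b) and Lemma~\ref{lem:Uniform}, $\gamma$ has at most $k(2c+6r+1)$ cells, so its diameter is at most $D = rk(2c+6r+1)$.

Consider any $\bol u' \in S \cap (\bol u + H_r)$, and take $\bol v \in V_r$ within distance $c$ of $\bol u'$. Then $\bol v + H_r \subset \bol u + H_{c+2r}$, so $\gamma$ meets $\bol v + H_r$ by (c). By \eqref{eq:Bottleneck}, it does so within distance $n$ of $\bol v$. Thus $\bol u'$ is within distance $c+n$ of $\gamma$. This applies in particular to $\bol u$ itself, so $R = D + 2(c+n)$ works.
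\end{proof}

\begin{proposition}
\label{prop:Highway}
The point $x$ is a highway.
\end{proposition}

\begin{proof}
Order $S$ by height, and from left to right within each row. Each row contains finitely many cells of $S$, and by Lemma~\ref{lem:Crossing} and (c), every block of $r$ consecutive rows contains at least one. So there is an increasing bijection $p : \Z \to S$ with $p(0) = \bol 0$, and the heights of $p(i)$ and $p(i+1)$ differ by at most $r$. By Lemma~\ref{lem:Width}, $p$ is an $R$-path. By Lemma~\ref{lem:Uniform}, $p(i+k)$ is higher than $p(i)$, so $p$ is ascending.

For uniform recurrence, let $q_i = (p(i+1)-p(i), x_{p(i)})$. Given $\ell$, choose $h$ so that $p(-\ell), \ldots, p(\ell+1) \in H_h$. If $p(j) \in V_h$, then translation by $p(j)$ maps $S \cap H_h$ onto $S \cap (p(j) + H_h)$, preserving the order and the symbols. Both sets are intervals of $S$, and $p(0)$ is sent to $p(j)$. Hence
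\[ q_{j-\ell} \cdots q_{j+\ell} = q_{-\ell} \cdots q_{\ell}. \]
For every $t \in \Z$, Lemma~\ref{lem:Strips} gives such a cell $p(j)$ within distance $c_h$ of $p(t)$. The cells between $p(t)$ and $p(j)$ in our order lie on at most $c_h+1$ rows, so $|j - t| \leq k(c_h+1)$. Thus $q_{-\ell} \cdots q_\ell$ occurs with bounded gaps.
\end{proof}

\section{The main theorem}
\label{sec:Main}

\begin{theorem}
\label{thm:MainProof}
An almost minimal trace sparse $\Z^2$-subshift $X$ satisfies exactly one of the following:
\begin{itemize}
\item it is the orbit closure of a finite point;
\item it is the orbit closure of a highway;
\item it is the orbit closure of a cluster fractal.
\end{itemize}
\end{theorem}

\begin{proof}
Let $x$ be the point of Lemma~\ref{lem:Strips}. It is nonzero, so its orbit closure is $X$. If $x$ is finite we are in the first case, and if $N_r(x) = \infty$ for some $r$ we are in the second, by Proposition~\ref{prop:Highway}.

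Suppose then that $S$ is infinite and that $N_r(x) < \infty$ for all $r$. For each $r$, the point $x$ has infinitely many $r$-clusters. They are finite, and fall into finitely many translation classes. Put $r_1 = 1$. Given $r_i$, let $\CC_i$ consist of one $r_i$-cluster of $x$ from each class. Choose $h > r_i$ so that $B_h(\bol 0)$ contains the domains of all members of $\CC_i$ and of two distinct $r_i$-clusters of $x$, and put $r_{i+1} = h + c_h$.

Every $r_{i+1}$-component of $S$ is a union of $r_i$-components, which gives (F1). If $\bol u$ is in the support of an $r_{i+1}$-cluster of $x$, take $\bol v \in V_h$ within distance $c_h$ of $\bol u$. The domain of the cluster contains $B_{r_{i+1}}(\bol u) \supset B_h(\bol v)$, so the cluster contains a translate of $x|_{B_h(\bol 0)}$. This gives (F2) and (F3). The $r_j$-cluster of $x$ whose support contains $\bol 0$ agrees with $x$ on $B_{r_j}(\bol 0)$, which gives (F4). So $x$ is a cluster fractal.

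It remains to see that the cases exclude each other. The quantities $|S(y)|$ and $N_r(y)$ are determined by the finite patterns occurring in a point $y$, and hence by its orbit closure. A finite point has $|S(y)| < \infty$, and a highway has $N_r(y) = \infty$ for some $r$. It is therefore enough to show that a cluster fractal $y$ has neither property.

Take $r_i$ and $\CC_i$ for $y$ as in Definition~\ref{def:Fractal}, and let $M_i$ be the largest support size in $\CC_i$. By (F3), every support in $\CC_i$ has at least $2^{i-1}$ cells. Zero-glued $r_j$-clusters have supports more than $r_j$ apart. So by (F1) and induction on $j \geq i$, each $r_i$-component of the support of a member of $\CC_j$ is a translate of the support of a member of $\CC_i$, and has between $2^{i-1}$ and $M_i$ cells. Passing to the limit in (F4), we get $N_{r_i}(y) \leq M_i$, and the ball of radius $r_i M_i$ around any cell of $S(y)$ contains at least $2^{i-1}$ cells of $S(y)$. Since $i$ is arbitrary, all $N_r(y)$ are finite and $S(y)$ is infinite.
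\end{proof}

\section{Corollaries}
\label{sec:Corollaries}

The following is \cite[Theorem~1.3]{Sa20}. The use of Zorn's lemma is as in \cite[Lemma~3.6]{Sa20}.

\begin{theorem}
Let $X$ be a $\Z^2$-subshift with a nonzero point, and let $Y$ be its trace. Suppose that every point of $Y$ is eventually zero to the right, or that $Y$ is countable and has no nonzero periodic point. Then $X$ has a trace sparse subshift that is the orbit closure of a nonzero finite point, a highway or a cluster fractal.
\end{theorem}

\begin{proof}
Write $\pi(y) = (y_{(n,0)})_{n \geq 0}$. Under either hypothesis, $\pi(X)$ is countable and contains no nonzero periodic sequence. Let $K = \{y \in X \;|\; y_{\bol 0} \neq 0\}$. By compactness of $K$ and Zorn's lemma, there is a subshift $Z \subset X$ that is minimal among those meeting $K$. Every nonzero point of $Z$ has dense orbit in $Z$.

By the Baire category theorem, $\pi$ takes a constant value $w$ on some nonempty open subset of $K \cap Z$. The covering argument of Lemma~\ref{lem:Strips} gives $c$ such that, in every $z \in Z$, each nonzero cell is within distance $c$ of a cell $\bol v$ with $\pi(\sigma^{\bol v}(z)) = w$. Two such cells $\bol v$ on one row would make $w$ periodic, which is impossible since $w_0 \neq 0$. Counting as in Lemma~\ref{lem:Uniform}, each row of $z$ has at most $(2c+1)^2$ nonzero cells. So $Z$ is trace sparse, and horizontal shifts of its points converge to the zero point. Hence $Z$ is almost minimal, and Theorem~\ref{thm:MainProof} applies.
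\end{proof}

\begin{remark}
Sections~\ref{sec:Strips}--\ref{sec:Main} make no use of planarity. For $d \geq 2$, let the height of a cell of $\Z^d$ be its last coordinate, replace rows by the hyperplanes $\Z^{d-1} \times \{j\}$, and replace the left-to-right order by the lexicographic one. With $k = (2c_0+1)^d$, the same proof gives Theorem~\ref{thm:MainProof} for almost minimal $\Z^d$-subshifts in which every point has finite support on each of these hyperplanes.
\end{remark}

\end{document}
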